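\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\rcp}[2]{{#1}\rtimes_{\mathrm{r}}{#2}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\fb}{\partial_F G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Boundaries, averaging and C*-simplicity]{Boundaries, averaging and C*-simplicity of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantar and Kennedy showed that, for a discrete group, simplicity of the reduced C*-algebra, simplicity of a boundary crossed product and topological freeness of the Furstenberg boundary are equivalent. We give a short proof of their theorem in which both directions come from one norm estimate: if the compression of an operator to a non-empty open subset of a boundary is zero, then the conjugates of the operator have arbitrarily small averages. The proof uses no injective envelopes, no extensions of states or completely positive maps, and no results on ideals in crossed products.
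\end{abstract}

\maketitle

\section{Introduction}

A discrete group $G$ is called \emph{C*-simple} when the C*-algebra $\ca_r(G)$ generated by its left regular representation has no closed two-sided ideals other than zero and itself. Powers \cite{Pow75} established this property for the free group of rank two by averaging conjugates of an operator. The general characterization, in terms of boundary actions, is the following theorem of Kalantar and Kennedy \cite[Theorems 1.5 and 6.2]{KK17}.

\begin{thm}[Kalantar--Kennedy]\label{thm:main}
For a discrete group $G$ with Furstenberg boundary $\fb$, each of these conditions implies the others:
\begin{enumerate}
\item $\ca_r(G)$ is simple.
\item $\rcp{C(\fb)}{G}$ is simple.
\item There is a $G$-boundary $B$ for which $\rcp{C(B)}{G}$ is simple.
\item $G$ acts topologically freely on $\fb$.
\item $G$ acts topologically freely on at least one $G$-boundary.
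\end{enumerate}
\end{thm}

The original proof relies on Hamana's injective envelopes, an argument in a bidual, and the simplicity theorem of Archbold and Spielberg \cite{AS94}. Breuillard, Kalantar, Kennedy and Ozawa \cite[Sections 2 and 3]{BKKO17} gave a second proof of the equivalence of (1), (4) and (5); see also \cite{Oza14}. They obtain topological freeness from simplicity by estimating matrix coefficients of a quasi-regular representation. For the converse, they upgrade topological freeness to freeness, using extremal disconnectedness and Frol\'ik's theorem, and then extend completely positive maps. Haagerup \cite[Theorem 4.5]{Haa16} showed that in this last step it is enough to extend states. The shortest route we know in the literature combines these two papers. It treats the two directions by different methods, and it needs further arguments for (2) and (3).

We derive the whole theorem from a single estimate, Lemma \ref{lem:averaging}. Let $p$ be the projection determined by a non-empty open subset $U$ of a boundary, in a regular or quasi-regular representation $u$. The lemma says that for every bounded operator $a$,
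\[
pap=0 \quad\Longrightarrow\quad 0\in\overline{\operatorname{conv}}^{\,\|\cdot\|}\{u_tau_t^* \mid t\in G\}.
\]
If $s\in G$ moves $U$ off itself, this applies to $a=u_s$, and simplicity follows. If $s\ne e$ fixes $U$ pointwise, it applies to $a=1-u_s$ in the representation on a boundary orbit, and shows that this representation cannot be isometric on $\ca_r(G)$.

Since $a$ is arbitrary, the same argument handles crossed products. In particular, $\ca_r(G)$ needs no separate treatment: it is the crossed product of the one-point boundary. Only two implications then require proof. Ideals are never transferred between algebras, and freeness is never transferred between boundaries.

Several ingredients are borrowed. The Cauchy--Schwarz estimate in Lemma \ref{lem:averaging} is a form of Powers' estimate, and the passage from averaging to simplicity of crossed products follows de la Harpe and Skandalis \cite{HS86}. The use of the quasi-regular representation of an amenable stabilizer comes from \cite{KK17}, where the argument is credited to Ozawa and modeled on \cite{AS94,KT90}. Testing this representation on conjugates of $s$ is the idea of \cite[Section 3.2]{BKKO17}, which contains the closest precursor of our lemma that we know; see also \cite{KS22}. Lemmas \ref{lem:stabilizers} and \ref{lem:representation} are known, and we include their proofs. Finally, Haagerup \cite{Haa16} and Kennedy \cite{Ken20} deduced Powers' averaging property from Theorem \ref{thm:main} by a separation argument in $\ca_r(G)$, and this was generalized in \cite{AU22,BK18,KKLRU}. Our contribution is to carry out the separation at the outset, among the continuous functions on the boundary. There it requires no freeness assumption, and so the resulting estimate serves for both directions.

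Three sections follow. Section \ref{sec:prelim} fixes notation and states the classical facts that we quote. Section \ref{sec:boundaries} contains the averaging lemma and the two known lemmas on stabilizers. Section \ref{sec:simplicity} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group actions}

Throughout, $G$ is a discrete group of arbitrary cardinality, with identity $e$. A \emph{compact $G$-space} is a non-empty compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. We write $G_x$ for the stabilizer of $x\in X$. The group acts on $C(X)$ by $(tf)(x)=f(t^{-1}x)$, and hence on the weak* compact space $\P(X)$ of Radon probability measures.

\begin{defn}
A compact $G$-space $X$ is \emph{minimal} if all orbits are dense, and \emph{strongly proximal} if $\overline{G\nu}$ contains a point mass for each $\nu\in\P(X)$. It is a \emph{$G$-boundary} if it has both properties. It is \emph{topologically free} if no element of $G\setminus\{e\}$ fixes a non-empty open set pointwise.
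\end{defn}

For a $G$-boundary, each $\overline{G\nu}$ therefore contains all point masses. The \emph{Furstenberg boundary} $\fb$ is the $G$-boundary that maps continuously and equivariantly onto every $G$-boundary \cite[Proposition 4.6]{Fur73}.

A group $H$ is \emph{amenable} if it has a left-invariant mean, i.e.\ a left-invariant finitely additive probability measure defined on all of its subsets. By F{\o}lner's theorem (see \cite[Theorem 2.6.8]{BO08}), there is then a net of unit vectors $\xi_i\in\ell^2(H)$ with
\begin{equation}\label{eq:folner}
\lim_i\|\lambda_h\xi_i-\xi_i\|=0,\quad h\in H,
\end{equation}
where $\lambda$ denotes left translation.

\subsection{Convex sets}\label{sec:convex}

Let $K$ be a non-empty compact convex subset of a locally convex space. Every $\nu\in\P(K)$ has a barycenter in $K$, which depends continuously on $\nu$. The set $K$ has an extreme point $z$ (Krein--Milman). Any such $z$ lies in the closure of every set whose closed convex hull is $K$ (Milman), and $\delta_z$ is the only measure in $\P(K)$ with barycenter $z$ (Bauer). For these facts see \cite[Section 1]{Phe01}.

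\subsection{Reduced crossed products}\label{sec:crossed}

Let $Y$ be a compact $G$-space, let $y\in Y$, and let $H$ be a subgroup of $G_y$. Elements $s\in G$ and functions $f\in C(Y)$ act on $\ell^2(G/H)$ by
\begin{equation}\label{eq:orbit}
u_s\delta_{tH}=\delta_{stH},\qquad f\delta_{tH}=f(ty)\delta_{tH},
\end{equation}
and $u_sfu_s^*=sf$. When $H=\{e\}$ we write $\lambda_s$ for $u_s$.

If $Y$ is minimal, then for any choice of $y$ the reduced crossed product $\rcp{C(Y)}{G}$ is the closed linear span of the operators $f\lambda_s$ on $\ell^2(G)$. Indeed, the reduced norm of a finite sum $\sum f_s\lambda_s$ is the supremum over $y$ of its norms in these representations (see \cite[Section 4.1]{BO08}). As a function of $y$, this norm is lower semicontinuous and $G$-invariant, so it is constant by minimality. The one-point space gives $\ca_r(G)$.

For $a\in\B(\ell^2(G))$, let $E(a)\in\ell^\infty(G)$ be the diagonal of the matrix of $a$. The map $E$ is contractive, positive and $\ell^\infty(G)$-linear, it commutes with conjugation by each $\lambda_t$, and it vanishes on no non-zero positive operator. Since $E(\sum f_s\lambda_s)=f_e$, it maps $\rcp{C(Y)}{G}$ into $C(Y)$.

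\section{Boundaries}\label{sec:boundaries}

\subsection{Averaging}

For a finitely supported probability measure $\mu$ on $G$ and a bounded operator $a$ on $\ell^2(G/H)$, put
\[
\mu*a=\sum_{t\in G}\mu(t)\,u_tau_t^*.
\]
The map $a\mapsto\mu*a$ is linear, unital and contractive.

\begin{lem}\label{lem:averaging}
Let $X$ be a $G$-boundary, let $x\in X$, and let $H\le G_x$. Given a non-empty open set $U\subset X$, let $p$ be the projection of $\ell^2(G/H)$ onto the closed span of $\{\delta_{tH}\mid tx\in U\}$. For every $\eps>0$ there is a finitely supported probability measure $\mu$ on $G$ such that
\[
\|\mu*a\|\le2\eps\|a\|
\]
for all $a\in\B(\ell^2(G/H))$ with $pap=0$.
\end{lem}

\begin{proof}
Choose a continuous function $f\ge0$ on $X$ that equals $1$ outside $U$ and vanishes at some point $z$. We claim that there is $\mu$ with
\begin{equation}\label{eq:small}
\sum_t\mu(t)\,tf\le\eps^2.
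\end{equation}
If not, the convex hull of $Gf$ misses the open convex set $O$ of real continuous functions with maximum less than $\eps^2$. The Hahn--Banach theorem then gives a non-zero bounded functional $\nu$ with $\nu(h)\le\nu(tf)$ for all $h\in O$ and $t\in G$. Since $O$ contains every non-positive function, $\nu$ is positive, and we may assume $\nu\in\P(X)$. Taking $h$ constant gives $\nu(tf)\ge\eps^2$ for all $t$. This is impossible, because $\delta_z\in\overline{G\nu}$ and $f(z)=0$.

Put $q=1-p$ and $q_t=u_tqu_t^*$. With $C(X)$ acting as in \eqref{eq:orbit}, we have $q_t\le tf$. Hence for every unit vector $\xi$, the Cauchy--Schwarz inequality and \eqref{eq:small} give
\[
\sum_t\mu(t)\|q_t\xi\|\le\Big(\sum_t\mu(t)\langle q_t\xi,\xi\rangle\Big)^{1/2}\le\eps.
\]
If $pap=0$, then $a=paq+qa$. So for unit vectors $\xi$ and $\eta$,
\[
|\langle(\mu*a)\xi,\eta\rangle|\le\|a\|\sum_t\mu(t)\big(\|q_t\xi\|+\|q_t\eta\|\big)\le2\eps\|a\|.\qedhere
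\]
\end{proof}

\subsection{Stabilizers}

The next lemma appears in the proof of \cite[Theorem 6.2]{KK17}. As in \cite[Section 2]{BKKO17}, we obtain it from the classical construction of a boundary inside a compact convex set \cite[Theorem III.2.3]{Gla76}.

\begin{lem}\label{lem:stabilizers}
Every point $x\in\fb$ has amenable stabilizer.
\end{lem}

\begin{proof}
The means on $G$ form a weak* compact convex set on which $G$ acts by left translation. By Zorn's lemma, it has a minimal non-empty closed convex invariant subset $K$. Fix an extreme point $z$ of $K$.

Let $\nu\in\P(K)$ have barycenter $b$. The closed convex hull of $Gb$ is $K$, so by Section \ref{sec:convex} there is a net with $t_ib\to z$. Every cluster point of $(t_i\nu)$ has barycenter $z$, and therefore $t_i\nu\to\delta_z$. It follows that $\overline{Gz}$ is strongly proximal and, taking $\nu$ to be a point mass, that it is minimal.

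Thus there is an equivariant map $\fb\to\overline{Gz}$. The image $m$ of $x$ is a $G_x$-invariant mean on $G$. If $R$ is a set of representatives for the right cosets of $G_x$, then $A\mapsto m(AR)$ is an invariant mean on $G_x$.
\end{proof}

Amenability is used only through the following standard fact.

\begin{lem}\label{lem:representation}
Let $Y$ be a minimal compact $G$-space, let $y\in Y$, and let $H\le G_y$ be amenable. Then $f\lambda_s\mapsto fu_s$ defines a unital *-homomorphism $\rcp{C(Y)}{G}\to\B(\ell^2(G/H))$.
\end{lem}

\begin{proof}
Take $\xi_i\in\ell^2(H)\subset\ell^2(G)$ as in \eqref{eq:folner}, and let $T$ be a set of representatives for the left cosets of $H$. Define isometries $V_i:\ell^2(G/H)\to\ell^2(G)$ by $V_i\delta_{tH}=\lambda_t\xi_i$ for $t\in T$. A function $f\in C(Y)$ acts on $\ell^2(tH)$ as the scalar $f(ty)$, so $fV_i=V_if$. For $s\in G$ and $t\in T$, write $st=t'h$ with $t'\in T$ and $h\in H$. Then
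\[
\|(\lambda_sV_i-V_iu_s)\delta_{tH}\|=\|\lambda_h\xi_i-\xi_i\|\to0.
\]
Hence $V_i^*(\sum f_s\lambda_s)V_i\to\sum f_su_s$ strongly for every finite sum, which gives $\|\sum f_su_s\|\le\|\sum f_s\lambda_s\|$. So the map is well defined and extends by continuity. It is a *-homomorphism because $u_sfu_s^*=sf$.
\end{proof}

\section{C*-simplicity}\label{sec:simplicity}

It is convenient to add a sixth condition to Theorem \ref{thm:main}. That it holds for C*-simple groups was first shown in \cite[Theorem 7.1]{BKKO17}.

\begin{thm}\label{thm:full}
For a discrete group $G$, conditions (1)--(5) of Theorem \ref{thm:main} are equivalent to one another and to the following:
\begin{enumerate}
\setcounter{enumi}{5}
\item $\rcp{C(Y)}{G}$ is simple for every minimal compact $G$-space $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
The one-point space and $\fb$ are $G$-boundaries. Hence (6) implies (1) and (2), each of these implies (3), and (4) implies (5). Two implications remain.

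\medskip
(3) $\Rightarrow$ (4) Let $B$ be a $G$-boundary with $\rcp{C(B)}{G}$ simple. Fix $x\in\fb$ and put $H=G_x$. This group fixes the image of $x$ in $B$, and it is amenable by Lemma \ref{lem:stabilizers}. So Lemma \ref{lem:representation} gives a representation of $\rcp{C(B)}{G}$ on $\ell^2(G/H)$ with $\lambda_t\mapsto u_t$. By simplicity it is injective, and hence isometric.

Suppose that $s\in G$ fixes a non-empty open set $U\subset\fb$ pointwise, and let $p$ be the projection in Lemma \ref{lem:averaging}. If $tx\in U$, then $stH=tH$. Thus $(1-u_s)p=0$, and the lemma provides $\mu$ with
\[
\Big\|1-\sum_t\mu(t)\lambda_{tst^{-1}}\Big\|=\|\mu*(1-u_s)\|<1.
\]
If $s\ne e$, then every diagonal entry of the operator on the left equals $1$, which is impossible. Hence $s=e$.

\medskip
(5) $\Rightarrow$ (6) Let $X$ be a topologically free $G$-boundary, let $Y$ be minimal, and let $\J$ be a non-zero closed ideal of $\rcp{C(Y)}{G}\subset\B(\ell^2(G))$. Take a non-zero positive $a_0\in\J$. Then $E(a_0)$ is a non-zero non-negative function in $C(Y)$, so by minimality and compactness some finite sum $h=\sum_jt_jE(a_0)$ of its translates is strictly positive. The element $a=h^{-1}\sum_j\lambda_{t_j}a_0\lambda_{t_j}^*$ belongs to $\J$ and satisfies $E(a)=1$.

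Approximate $a$ to within $1/3$ by a finite sum $\sum f_s\lambda_s$, and remove the term $f_e$. Since $\|f_e-1\|\le1/3$, this leaves an operator
\[
b=\sum_{s\in F}f_s\lambda_s\quad\text{with}\quad\|a-1-b\|\le2/3,
\]
where $F\subset G\setminus\{e\}$ is finite.

The fixed point sets in $X$ of the elements of $F$ are closed and nowhere dense, so some $x\in X$ lies in none of them. Choose an open neighborhood $U$ of $x$ with $sU\cap U=\emptyset$ for all $s\in F$, and let $p$ be the projection in Lemma \ref{lem:averaging} for $H=\{e\}$. Then $p\lambda_sp=0$ for $s\in F$. The operators $p$ and $f_s$ commute, since they are diagonal. Thus $pbp=0$, and the lemma provides $\mu$ with $\|\mu*b\|<1/3$. Therefore
\[
\|\mu*a-1\|\le\|a-1-b\|+\|\mu*b\|<1.
\]
So $\J$ contains the invertible element $\mu*a$, and $\J=\rcp{C(Y)}{G}$.
\end{proof}

\begin{rem}
The proof also yields Powers' averaging property for C*-simple groups, a theorem of Haagerup \cite{Haa16} and Kennedy \cite{Ken20}. Indeed, suppose $G$ is C*-simple, so that (5) holds, and let $F\subset G\setminus\{e\}$ be finite. With $U$ chosen as above, Lemma \ref{lem:averaging} gives for every $\eps>0$ a single $\mu$ such that $\|\sum_t\mu(t)\lambda_{tst^{-1}}\|\le2\eps$ for all $s\in F$.
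\end{rem}

\end{document}
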